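\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\xs}{x^{\star}}
\newcommand{\ls}{\lambda^{\star}}
\newcommand{\fs}{f^{\star}}
\newcommand{\rs}{\rho^{\star}}

\begin{document}

\title{Sharp gain region and optimal contraction rate\\ for PI control of Lagrange multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proportional-integral (PI) control of the Lagrange multipliers solves equality-constrained problems without inverting matrices. Its known global guarantees require convexity, either in the whole space or in a chart of the feasible set. This work removes convexity. If the constraint Jacobian satisfies $JJ^\top\succeq\alpha I$, the least-squares multiplier is $\ell$-Lipschitz, and the cost is coercive on the feasible set, then all trajectories approach the stationary points whenever the gains satisfy $\ell^2<K_i<\alpha K_p^2-\ell^2$. We prove that both bounds are sharp. Under a Polyak--{\L}ojasiewicz inequality on the feasible set, the convergence is exponential, with an explicit rate. For strongly convex costs and affine constraints, we also compute the optimal worst-case contraction rate in closed form, for all gains.
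\end{abstract}

\section{Introduction}\label{sec:IN}
Many first-order optimization algorithms are discretizations of differential equations, and the equations often show most clearly how the parameters affect stability and speed. In constrained optimization, the classical example is the primal-dual gradient dynamics (PDGD) \cite{arr58}. It is globally exponentially stable if the cost is smooth and strongly convex and the constraints are affine with full rank \cite{qu19}. Without convexity, it may diverge.

Cerone, Fosson, Pirrera, and Regruto \cite{cmo} regard the multipliers as a control input and the constraint violation as the output. PDGD is then an integral controller. Adding a proportional action gives the dynamics they call PI-CMO, where CMO stands for controlled multipliers optimization. Their main theorem proves that PI-CMO converges globally and exponentially for strongly convex costs and affine constraints, under a restriction on the gains.

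Later works extend this theorem in two directions. In \cite{cen26a,cen26b}, the restriction on the gains is removed by a contraction argument. In \cite{pir26}, nonlinear constraints are allowed, provided that the cost is strongly convex in suitable global coordinates of the feasible set. All these results use some form of convexity, and they give only sufficient conditions on the gains and lower estimates of the rate.

Our first contribution is a global convergence theorem for PI-CMO with nonlinear constraints and no convexity. It holds in the region
\begin{equation}\label{window}
 K_p>0,\qquad \ell^2<K_i<\alpha K_p^2-\ell^2,
\end{equation}
where $K_p$ and $K_i$ are the gains, $\alpha$ measures the regularity of the constraints, and $\ell$ is a Lipschitz constant of the least-squares multiplier. The convergence is exponential if the cost satisfies a Polyak--{\L}ojasiewicz (PL) inequality on the feasible set. Conversely, for every pair of gains outside the closure of \eqref{window}, we construct a problem that meets all these hypotheses and on which PI-CMO diverges or oscillates forever.

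Our second contribution concerns the original setting of \cite{cmo}. For all $K_p\geq0$ and $K_i>0$, we compute the best contraction rate that is valid on the whole class of problems. It is strictly larger than the rate of \cite{cmo}, and it equals the strong convexity constant for explicit finite gains.

Section \ref{sec:PS} states the problem and the earlier results. Section \ref{sec:NC} treats non-convex problems and proves that \eqref{window} is sharp. Section \ref{sec:SC} derives the optimal contraction rate. Section \ref{sec:EX} works out two examples, and Section \ref{sec:CON} lists what remains open.

\section{Problem statement and background}\label{sec:PS}
Given $f:\R^n\to\R$ and $h:\R^n\to\R^m$ of class $C^2$, we study
\begin{equation}\label{opt}
 \min_{x\in\R^n} f(x)\quad\text{s.t.}\quad h(x)=0.
\end{equation}
We write $\Omega=\{x:h(x)=0\}$ for the feasible set, $J=J(x)$ for the Jacobian of $h$, and $\Lag(x,\lambda)=f(x)+\lambda^\top h(x)$ for the Lagrangian. The Jacobian of any other map $g$ is $J_g$. Norms are Euclidean or spectral. A point $z=(x,\lambda)$ is stationary if $\nabla_x\Lag(x,\lambda)=0$ and $h(x)=0$. We say that $f$ is coercive on $\Omega$ if all the sets $\{x\in\Omega:f(x)\leq a\}$ are bounded.

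\subsection{The PI-CMO dynamics}
The closed loop introduced in \cite{cmo} is
\begin{equation}\label{cl}
 \dot x=-\nabla f(x)-J(x)^\top\lambda,\qquad
 \dot\lambda=K_pJ(x)\dot x+K_ih(x),
\end{equation}
with $K_p\geq0$ and $K_i>0$. Its equilibria are the stationary points. The case $K_p=0$ is PDGD. In the variables $x$ and $\nu=\lambda-K_ph(x)$, system \eqref{cl} is the descent-ascent flow of the augmented Lagrangian with penalty $K_p$; see \cite{ram25,cen26a}. Our results therefore apply to that flow as well.

\begin{problem}
Find the gains for which \eqref{cl} converges from every initial condition on a whole class of problems \eqref{opt}, and the rate that they guarantee.
\end{problem}

\subsection{Related work}
Suppose that $h(x)=Cx+d$ with $\alpha I\preceq CC^\top\preceq\alpha_2I$, and that $0\prec\beta_1I\preceq\nabla^2f\preceq\beta_2I$. By \cite[Theorem 2]{cmo}, if $0<K_p<2K_i/\beta_2$, then the distance from the equilibrium decays with exponential rate
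\begin{equation}\label{rcmo}
 \rho_1=\min\Big\{\frac{\alpha K_p}{2},\ \beta_1-\frac{K_p\beta_1\beta_2}{2K_i}\Big\}.
\end{equation}
Centorrino, Hoteit, Balta, and Lygeros \cite{cen26a} also allow a derivative action. For PI control, they obtain contraction for all gains with rate
\begin{equation}\label{rcen}
 \rho_2=\frac14\min\Big\{\frac{\alpha K_i}{\beta_2+\alpha_2K_p},\ \frac{\alpha\beta_1}{\alpha_2}\Big\}.
\end{equation}
Their paper \cite{cen26b} adds inequality constraints and a local result for nonlinear equality constraints. Worst-case rate estimates for PDGD are studied in \cite{oza23}, and costs that are only partially strongly convex in \cite{li24}.

For non-convex problems, the closest result is due to Pirrera, Ripa, Astolfi, Cerone, Fosson, and Regruto \cite[Theorem 3]{pir26}. It uses Assumptions \ref{a:reg} and \ref{a:lip} below and three further hypotheses:
\begin{itemize}
\item there is a global bi-Lipschitz chart $x\mapsto(h(x),q(x))$ with $J_qJ^\top=0$;
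\item the restriction of $f$ to $\Omega$ is strongly convex in the coordinates $q$;
\item $J_q\nabla f$ differs by at most a constant times $\|h\|$ from its value at the feasible point with the same coordinates $q$.
\end{itemize}
The conclusion is global exponential stability when $K_i<\alpha K_p^2$ and $K_p$ exceeds a threshold that involves the constants of all these hypotheses.

Global guarantees without convexity are available for other methods, such as feedback linearization \cite{zha25} and the linearized augmented Lagrangian method \cite{bou23}. Unlike \eqref{cl}, these solve a linear system involving $J(x)$ at each step.

\section{First result: the gain region for non-convex problems}\label{sec:NC}
In this section, we prove convergence under \eqref{window} by means of a single Lyapunov function. We then show that the region cannot be enlarged.

\begin{assumption}\label{a:reg}
There is $\alpha>0$ such that $J(x)J(x)^\top\succeq\alpha I$ for all $x\in\R^n$.
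\end{assumption}
We define the least-squares multiplier and the projected gradient by
\begin{equation*}
 \varphi=-(JJ^\top)^{-1}J\nabla f,\qquad p=\nabla f+J^\top\varphi.
\end{equation*}
Both are of class $C^1$, and $\varphi(x)$ is the only multiplier for which $Jp=0$.
\begin{assumption}\label{a:lip}
The map $\varphi$ is $\ell$-Lipschitz, with $\ell>0$.
\end{assumption}
\begin{assumption}\label{a:inf}
The optimal value $\fs=\inf_\Omega f$ is finite.
\end{assumption}
The cost may be unbounded from below outside $\Omega$. If $h$ is affine and $\nabla f$ is $\beta$-Lipschitz, Assumption \ref{a:lip} holds with $\ell=\beta/\sqrt\alpha$.

\subsection{A Lyapunov function}
We first compare an arbitrary point with a feasible one. Given $x$, set $y=h(x)$ and solve
\begin{equation}\label{path}
 \gamma'(s)=-J^\top(JJ^\top)^{-1}y,\qquad\gamma(0)=x,
\end{equation}
where $J=J(\gamma(s))$. Since $\|\gamma'\|\leq\|y\|/\sqrt\alpha$, the solution exists on $[0,1]$. It satisfies $h(\gamma(s))=(1-s)y$. Thus, $\pi(x):=\gamma(1)$ belongs to $\Omega$, and
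\begin{equation}\label{dist}
 \|x-\pi(x)\|\leq\|h(x)\|/\sqrt\alpha.
\end{equation}
We denote by $h''[w,w]\in\R^m$ the vector with entries $w^\top\nabla^2h_j\,w$.

\begin{lemma}\label{l:path}
Under Assumptions \ref{a:reg} and \ref{a:lip},
\begin{equation}\label{fletcher}
 \big|f(x)+\varphi(x)^\top h(x)-f(\pi(x))\big|\leq\frac{\ell}{2\sqrt\alpha}\|h(x)\|^2.
\end{equation}
If $\|h''[w,w]\|\leq M\|w\|^2$ for all $w$ at every point of the path \eqref{path}, then
\begin{equation}\label{transport}
 \|p(\pi(x))\|\leq e^{M\|h(x)\|/\alpha}\big(\|p(x)\|+\ell\|h(x)\|\big).
\end{equation}
\end{lemma}
\begin{proof}
The gradient of $f+\varphi^\top h$ is $p+J_\varphi^\top h$, and $p^\top\gamma'=0$. Hence, the derivative of this function along $\gamma$ is $(1-s)y^\top J_\varphi\gamma'$. Its modulus is at most $(1-s)\ell\|y\|^2/\sqrt\alpha$, and integration gives \eqref{fletcher}.

Next, $J_p=H+J^\top J_\varphi$, where $H=\nabla^2_{xx}\Lag(x,\varphi(x))$ is symmetric. Differentiating $Jp=0$ in the direction $p$ gives
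\begin{equation*}
 h''[p,p]+JHp+JJ^\top J_\varphi p=0.
\end{equation*}
Therefore, along $\gamma$,
\begin{equation*}
 \frac12\frac{\rm d}{{\rm d}s}\|p\|^2=p^\top H\gamma'
 =y^\top J_\varphi p+y^\top(JJ^\top)^{-1}h''[p,p]
 \leq\ell\|y\|\|p\|+\frac{M\|y\|}{\alpha}\|p\|^2.
\end{equation*}
We obtain \eqref{transport} by applying Gronwall's inequality to $\sqrt{\|p\|^2+\epsilon}$ and letting $\epsilon\to0$.
\end{proof}

For $K_p>0$, set
\begin{equation*}
 \theta=\frac{\ell^2}{K_i},\qquad
 \sigma=\sqrt{\frac{K_i+\ell^2}{\alpha K_p^2}},\qquad
 \delta=1-\max\{\theta,\sigma\}.
\end{equation*}
Condition \eqref{window} says exactly that $\delta>0$. With $v=\lambda-\varphi(x)$, we define
\begin{align}
 V(z)&=\Lag(x,\lambda)-\fs-\frac{K_p}{2}\|h\|^2
      +\frac{1}{K_p}\big(\|v-K_ph\|^2+\theta\|v\|^2\big)\label{V1}\\
     &=f+\varphi^\top h-\fs+\frac{K_p}{2}\|h\|^2-v^\top h+\frac{1+\theta}{K_p}\|v\|^2.\label{V2}
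\end{align}
The function $f+\varphi^\top h$ is due to Fletcher \cite{fle70}, and the idea of penalizing the multiplier residual is due to Di Pillo and Grippo \cite{dip79}. The particular weights in \eqref{V1} are what lead to the sharp region.

We also use the following functions of $z$, in which $\dot\varphi=J_\varphi\dot x$ and $\dot x$ is given by \eqref{cl}:
\begin{equation*}
 r=K_ih-\dot\varphi,\qquad N=\sqrt{1+\theta}\,\|J^\top v\|,\qquad
 R=\frac{\|r\|}{\sqrt{K_i}},\qquad D=\sqrt{\|p\|^2+N^2+R^2}.
\end{equation*}

\begin{lemma}\label{l:lyap}
Let Assumptions \ref{a:reg}--\ref{a:inf} and condition \eqref{window} hold. Along \eqref{cl},
\begin{equation}\label{diss}
 \dot V\leq-\delta D^2.
\end{equation}
Moreover,
\begin{equation}\label{Dbounds}
 \|\dot x\|\leq D,\qquad K_i\|h\|^2\leq(1+\theta)D^2,\qquad\alpha(1+\theta)\|v\|^2\leq D^2,
\end{equation}
and there is a constant $c_0>0$ such that
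\begin{equation}\label{sandwich}
 c_0\big(\|h\|^2+\|v\|^2\big)\leq V-\big(f(\pi(x))-\fs\big)\leq\frac{4K_p}{K_i}D^2.
\end{equation}
\end{lemma}
\begin{proof}
We have $\dot x=-p-J^\top v$ and $Jp=0$. Hence,
\begin{equation*}
 \|\dot x\|^2=\|p\|^2+\|J^\top v\|^2,\qquad
 \frac{\rm d}{{\rm d}t}(v-K_ph)=r,\qquad \dot v=r-K_pJJ^\top v.
\end{equation*}
By \eqref{cl}, the derivative of $\Lag-\frac{K_p}{2}\|h\|^2$ is $-\|\dot x\|^2+K_i\|h\|^2$. Differentiating \eqref{V1}, we obtain
\begin{equation*}
 \dot V=-\|\dot x\|^2+K_i\|h\|^2-2h^\top r+\frac{2(1+\theta)}{K_p}v^\top r-2\theta\|J^\top v\|^2.
\end{equation*}
Completing the square and using Assumption \ref{a:lip},
\begin{equation*}
 K_i\|h\|^2-2h^\top r=\frac{\|\dot\varphi\|^2-\|r\|^2}{K_i}\leq\theta\|\dot x\|^2-R^2.
\end{equation*}
Assumption \ref{a:reg} gives $\|v\|\leq N/\sqrt{\alpha(1+\theta)}$. Since $(1+\theta)K_i=\sigma^2\alpha K_p^2$, it follows that $(1+\theta)v^\top r/K_p\leq\sigma NR$. Altogether,
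\begin{equation*}
 \dot V\leq-(1-\theta)\|p\|^2-N^2-R^2+2\sigma NR\leq-\delta D^2.
\end{equation*}

The first and third bounds in \eqref{Dbounds} are now clear. The second follows from $\sqrt{K_i}\|h\|\leq R+\sqrt\theta\|\dot x\|$ and the Cauchy--Schwarz inequality.

By \eqref{V2} and \eqref{fletcher}, the middle term of \eqref{sandwich} lies between $Q_-$ and $Q_+$, where
\begin{equation*}
 Q_\pm=\frac12\Big(K_p\pm\frac{\ell}{\sqrt\alpha}\Big)\|h\|^2\pm\|v\|\|h\|+\frac{1+\theta}{K_p}\|v\|^2.
\end{equation*}
The quadratic form $Q_-$ in $(\|h\|,\|v\|)$ is positive definite because
\begin{equation*}
 2(1+\theta)\Big(1-\frac{\ell}{K_p\sqrt\alpha}\Big)=2(1+\theta)-2\sigma\sqrt{\theta(1+\theta)}>2(1+\theta)-(1+2\theta)=1.
\end{equation*}
Finally, $\ell^2<K_i<\alpha K_p^2$ and \eqref{Dbounds} give
\begin{equation*}
 Q_+\leq\Big(\frac{2K_p}{K_i}+\frac{1}{\sqrt{\alpha K_i}}+\frac{1}{\alpha K_p}\Big)D^2\leq\frac{4K_p}{K_i}D^2.\qedhere
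\end{equation*}
\end{proof}

\subsection{Global convergence of PI-CMO without convexity}
\begin{theorem}[Global convergence]\label{t:glob}
Let Assumptions \ref{a:reg}--\ref{a:inf} hold, and let the gains satisfy \eqref{window}. Then, for every initial condition:

(a) The solution of \eqref{cl} exists for all $t\geq0$, and
\begin{equation*}
 \int_0^\infty\big(\|\nabla_x\Lag\|^2+K_i\|h\|^2\big)\,{\rm d}t\leq\frac{3V(z(0))}{\delta}.
\end{equation*}
In particular, the minimum of $\|\nabla_x\Lag\|+\|h\|$ over $[0,T]$ is $O(T^{-1/2})$.

(b) If $f$ is coercive on $\Omega$, the solution is bounded and all its limit points are stationary.

(c) If, in addition, $f$ and $h$ are real analytic, the solution converges to one stationary point.
\end{theorem}
\begin{proof}
(a) By \eqref{sandwich}, $V\geq0$. Thus, \eqref{diss} gives $\int D^2\leq V(z(0))/\delta$ on the maximal interval of existence. Since $\|\dot x\|\leq D$, the state $x$ is bounded on bounded time intervals. So is $\lambda=\varphi(x)+v$, because $c_0\|v\|^2\leq V(z(0))$. Hence, the solution is global. The integral estimate follows from \eqref{Dbounds}.

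(b) By \eqref{sandwich}, $f(\pi(x))$, $h$, and $v$ stay bounded. Coercivity and \eqref{dist} show that $z$ is bounded. By LaSalle's invariance principle, $D=0$ at every limit point. Such a point is stationary by \eqref{Dbounds}.

(c) We use {\L}ojasiewicz's argument; see, e.g., \cite{abs05}. Let $\bar z$ be a limit point, so that $V(z(t))$ decreases to $\bar V=V(\bar z)$. If this value is reached in finite time, then $D=0$ afterwards and we are done.

Otherwise, recall that $V$ is analytic. The {\L}ojasiewicz inequality provides $\kappa\in(0,1)$ and $c>0$ such that $|V-\bar V|^\kappa\leq c\|\nabla V\|$ on a ball centered at $\bar z$. On this ball, $\|\nabla V\|$ and $\|\dot z\|$ are bounded by a multiple of $D$. This follows from \eqref{V2}, \eqref{Dbounds}, and $\nabla(f+\varphi^\top h)=p+J_\varphi^\top h$. Hence, \eqref{diss} gives
\begin{equation*}
 -\frac{\rm d}{{\rm d}t}(V-\bar V)^{1-\kappa}\geq c'\|\dot z\|
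\end{equation*}
on the ball, with $c'>0$. Once the solution is close enough to $\bar z$, this bound prevents it from leaving the ball and shows that its remaining length is finite. Therefore, it converges to $\bar z$.
\end{proof}

\begin{remark}
Constraints such as $\|x\|^2=1$ are not regular on all of $\R^n$. Suppose that $JJ^\top\succeq\alpha I$ and $\|J_\varphi\|\leq\ell$ hold only on $\{\|h\|\leq\varrho\}$. The paths \eqref{path} do not leave this set, so both lemmas hold there. By \eqref{diss} and \eqref{sandwich}, a solution with $\|h(x(0))\|<\varrho$ and $V(z(0))<c_0\varrho^2$ never reaches $\|h\|=\varrho$. Theorem \ref{t:glob} applies to all such solutions.
\end{remark}

\subsection{Global exponential convergence under a PL inequality}
The next assumption involves feasible points only, and it allows several minimizers.
\begin{assumption}\label{a:pl}
There is $\mu>0$ such that $\|p(x)\|^2\geq2\mu\,(f(x)-\fs)$ for all $x\in\Omega$.
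\end{assumption}

\begin{theorem}[Global exponential convergence]\label{t:exp}
Let Assumptions \ref{a:reg}--\ref{a:pl} hold, and let the gains satisfy \eqref{window}. Suppose that $f$ is coercive on $\Omega$, or that the second derivatives of $h$ are bounded. Then, every solution of \eqref{cl} converges to a point $z^\star=(\xs,\varphi(\xs))$, where $\xs$ is a global minimizer of \eqref{opt}, and
\begin{equation}\label{exprate}
 \|z(t)-z^\star\|\leq c\sqrt{V(z(0))}\,e^{-\rho t},\qquad
 \rho=\delta\Big(\frac{(1+\sqrt{2\theta})^2}{\mu}+\frac{8K_p}{K_i}\Big)^{-1}.
\end{equation}
The constant $c$ is uniform on each sublevel set of $V$. If $h$ is affine, it is independent of $z(0)$.
\end{theorem}
\begin{proof}
Fix a sublevel set of $V$. It is forward invariant. Under either hypothesis, one constant $M$ in \eqref{transport} serves all its points: in the coercive case, the paths \eqref{path} stay in a bounded set. If $h$ is affine, we take $M=0$.

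By \eqref{Dbounds}, $\ell\|h\|\leq\sqrt{2\theta}\,D$. Assumption \ref{a:pl} at $\pi(x)$, together with \eqref{transport} and \eqref{sandwich}, gives
\begin{equation*}
 V\leq e^{2M\|h\|/\alpha}\Big(\frac{(1+\sqrt{2\theta})^2}{2\mu}+\frac{4K_p}{K_i}\Big)D^2.
\end{equation*}
Hence, $\dot V\leq-2\rho\,e^{-2M\|h\|/\alpha}V$. Since $c_0\|h\|^2\leq V$, the exponential factor is bounded from below. Thus, $V$ and $\|h\|$ decay exponentially, and $\int_0^\infty\|h\|\,{\rm d}t$ is bounded uniformly on the sublevel set. Using $e^{-a}\geq1-a$, we improve this estimate to
\begin{equation*}
 V(z(t))\leq V(z(0))\,e^{-2\rho t}\exp\Big(\frac{4\rho M}{\alpha}\int_0^\infty\|h\|\,{\rm d}\tau\Big).
\end{equation*}
By \eqref{diss} and the Cauchy--Schwarz inequality, $\int_t^{t+1}\|\dot x\|\,{\rm d}\tau\leq\sqrt{V(z(t))/\delta}$. Summing over consecutive intervals shows that $x(t)$ converges to some $\xs$ with the stated estimate. The estimate for $\lambda$ follows from
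\begin{equation*}
 \|\lambda-\varphi(\xs)\|\leq\sqrt{V/c_0}+\ell\|x-\xs\|.
\end{equation*}
At the limit, $V$, $h$, and $v$ vanish. By \eqref{V2}, $f(\xs)=\fs$.
\end{proof}

\begin{remark}
If $K_i=K_p^{3/2}$ and $K_p\to\infty$, then $\rho\to\mu$. No rate larger than $\mu$ can be guaranteed, as shown by $f=\mu\|x\|^2/2$ and $h=x_1$ in $\R^2$. The problems of \cite[Theorem 2]{cmo} satisfy the hypotheses with $\mu=\beta_1$ and $\ell=\beta_2/\sqrt\alpha$.
\end{remark}

The region \eqref{window} does not depend on $\mu$. For a fixed problem with more structure, a large $K_p$ can make up for a small $K_i$, as in \cite{pir26}. A variant of $V$ covers this regime too.

\begin{corollary}\label{c:small}
Let Assumptions \ref{a:reg}--\ref{a:pl} hold. Suppose that, for a minimizer $\xs$ and a constant $c_1$,
\begin{equation}\label{extra}
 \|x-\xs\|^2\leq c_1(f(x)-\fs)\ \text{ on }\Omega,\qquad
 \|p(\pi(x))\|\leq c_1\big(\|p(x)\|+\|h(x)\|\big)\ \text{ on }\R^n.
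\end{equation}
Then, there is $\bar K$ such that all solutions converge exponentially to $z^\star=(\xs,\varphi(\xs))$ whenever $K_p>\bar K$ and $0<K_i<\alpha K_p^2-\ell^2$.
\end{corollary}
\begin{proof}
By \eqref{extra}, $f$ is coercive on $\Omega$, so Theorem \ref{t:exp} covers $K_i>\ell^2$. Let $K_i\leq\ell^2$. Set $\ls=\varphi(\xs)$, $\tilde\lambda=\lambda-\ls$, and $E=\|\dot x\|+\|h\|$. We have $\|\tilde\lambda\|\leq\|\dot x\|/\sqrt\alpha+\ell\|x-\xs\|$. Thus, Assumption \ref{a:pl}, \eqref{extra}, and \eqref{dist} give
\begin{equation*}
 f(\pi(x))-\fs\leq c_2E^2,\qquad\|z-z^\star\|\leq c_2E,
\end{equation*}
with $c_2$ independent of the gains. Define
\begin{align*}
 W&=\Lag-\fs-\frac{K_p}{2}\|h\|^2+\frac{1}{K_p}\|\tilde\lambda-K_ph\|^2\\
  &=f+\varphi^\top h-\fs+(\ls-\varphi)^\top h+\frac{K_p}{4}\|h\|^2+\frac{1}{K_p}\Big\|\tilde\lambda-\frac{K_p}{2}h\Big\|^2.
\end{align*}
The first expression gives
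\begin{equation*}
 \dot W=-\|\dot x\|^2-K_i\|h\|^2+\frac{2K_i}{K_p}\tilde\lambda^\top h
 \leq-\Big(1-\frac{c_2(\ell+2)}{K_p}\Big)\big(\|\dot x\|^2+K_i\|h\|^2\big).
\end{equation*}
By \eqref{fletcher}, the second expression is at most a multiple of $E^2$. By \eqref{fletcher}, \eqref{dist}, and \eqref{extra}, it is at least
\begin{equation*}
 \frac{\|\pi(x)-\xs\|^2}{c_1}-\ell\|\pi(x)-\xs\|\|h\|+\Big(\frac{K_p}{4}-\frac{3\ell}{2\sqrt\alpha}\Big)\|h\|^2+\frac{1}{K_p}\Big\|\tilde\lambda-\frac{K_p}{2}h\Big\|^2.
\end{equation*}
For large $K_p$, this dominates a positive multiple of $\|z-z^\star\|^2$, and $\dot W\leq-cW$ for some $c>0$.
\end{proof}

\begin{remark}
Every problem covered by \cite[Theorem 3]{pir26} satisfies the hypotheses of Theorem \ref{t:exp} and Corollary \ref{c:small}. Indeed, $q$ is constant along \eqref{path}, and $\|p\|$ is comparable to $\|J_q\nabla f\|$, which gives the second inequality in \eqref{extra}. Strong convexity in the chart gives the first one and Assumption \ref{a:pl}. The estimates differ in form: the prefactor in \cite{pir26} is proportional to the initial error, while ours is expressed through the Lyapunov function.
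\end{remark}

\subsection{Sharpness of the gain region}
We identify $\R^2$ with $\CC$, with inner product $\langle a,b\rangle=\operatorname{Re}(\bar ab)$. For every $\epsilon>0$, there is a smooth, compactly supported $\chi:\CC\to[0,1]$ such that
\begin{equation}\label{cutoff}
 \chi(\xi)=1\ \text{ for }|\xi|\leq2,\qquad
 |\xi|\,\|\nabla\chi\|+|\xi|^2\|\nabla^2\chi\|\leq\epsilon.
\end{equation}
It suffices to take a slowly varying function of $\log|\xi|$.

\begin{theorem}[Sharpness]\label{t:sharp}
Let $\alpha,\ell,K_i>0$ and $K_p\geq0$. Suppose that $K_i<\ell^2$ or $K_i>\alpha K_p^2-\ell^2$. Then, there is a problem \eqref{opt} with $n\leq3$ and $C^\infty$ data such that:

(a) Assumptions \ref{a:reg}--\ref{a:pl} hold with the given $\alpha$ and $\ell$, the cost is coercive on $\Omega$, and the stationary point is unique;

(b) system \eqref{cl} has a solution that is unbounded, or periodic and nonconstant.
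\end{theorem}
\begin{proof}
Replacing $(h,\lambda,\ell,K_p,K_i)$ by $(h/\sqrt\alpha,\sqrt\alpha\lambda,\sqrt\alpha\ell,\alpha K_p,\alpha K_i)$, we may assume that $\alpha=1$.

Suppose first that $K_i<\ell^2$. Take $f=\ell x_1x_2+\mu x_2^2/2$ and $h=x_1$. Then, $\varphi=-\ell x_2$, and (a) holds for every $\mu>0$. System \eqref{cl} is linear, with characteristic polynomial
\begin{equation*}
 s^3+(K_p+\mu)s^2+(K_i-\ell^2+\mu K_p)s+\mu K_i.
\end{equation*}
For small $\mu$, the coefficient of $s$ is negative. Hence, some root has positive real part, and (b) holds.

It remains to treat $K_i\geq\ell^2$ and $K_i+\ell^2>K_p^2$. The plan is to prescribe $\varphi$ and to build the level curves of $h$ accordingly. Choose $\eta\in(0,\ell/2)$ so small that
\begin{equation*}
 a=\ell-2\eta,\qquad b=\sqrt{K_i}-\eta
\end{equation*}
satisfy $a^2+b^2>K_p^2$. Note that $0<a<b$ and $|a-i\eta|<\ell$. Set
\begin{equation*}
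 c=\frac{\sqrt{a^2+b^2}}{a},\qquad\tau=\frac{cK_p-a}{b},\qquad\epsilon_0=c\sqrt{\eta b}.
\end{equation*}
Since $ab\tau=K_p\sqrt{a^2+b^2}-a^2\in[-a^2,b^2)$, we have $|\tau|<b/a$. Therefore,
\begin{equation}\label{tauc}
 1+\tau^2<c^2.
\end{equation}

\emph{Step 1: a planar diffeomorphism.} Choose a smooth $g:[0,\infty)\to[0,\infty)$ with $g(s)=s/c$ near $0$ and for large $s$, and with
\begin{equation*}
 0<g'<1,\qquad g(c)=1,\qquad g'(c)^2+\frac{1+\tau^2}{c^2}<1.
\end{equation*}
This is possible by \eqref{tauc}. Choose a smooth $\psi$, supported in a short interval around $c$, with $\psi(c)=0$, $\psi'(c)=\tau/c$, and $|\psi'|\leq|\tau|/c$. The map
\begin{equation*}
 G(se^{i\vartheta})=g(s)\,e^{i(\vartheta-\psi(s))}
\end{equation*}
is a smooth diffeomorphism of $\CC$. It equals $y\mapsto y/c$ near $0$, on $|y|=c$, and for large $|y|$. In particular, it is bi-Lipschitz. In orthonormal polar frames,
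\begin{equation}\label{JG}
 J_G=\begin{pmatrix}g'(s)&0\\-g(s)\psi'(s)&g(s)/s\end{pmatrix}.
\end{equation}
Outside the support of $\psi$, this matrix is diagonal, with diagonal entries in $(0,1)$. On the support, its Frobenius norm is less than one if the interval is short enough. By compactness, $\sup\|J_G\|<1$.

\emph{Step 2: auxiliary functions.} Write $x=(\xi,u)\in\CC\times\R$. Let $\chi$ satisfy \eqref{cutoff}. Let $\chi_1:\R\to[0,1]$ be smooth, equal to one on $[-1,1]$, and supported in some interval $(-U,U)$. Define
\begin{equation*}
 \Lambda(x)=\chi(\xi)\chi_1(u)(a-i\eta)\xi,\qquad
 \phi_y(x)=\frac{ac}{2}\chi(\xi)\chi_1(u)|\xi|^2-\langle y,\Lambda(x)\rangle\quad(y\in\CC).
\end{equation*}
Since $|a-i\eta|<\ell$, the map $\Lambda$ is $\ell$-Lipschitz if we take first $\epsilon$ and then $\sup|\chi_1'|$ small enough. We fix these choices.

For a large parameter $M$, choose a smooth $F:\R\to\R$ such that
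\begin{gather*}
 F'(0)=\epsilon_0,\qquad F'(u)\geq\epsilon_0\ \text{ for }|u|\leq1/M,\qquad F'(u)\geq M\ \text{ for }1/M\leq|u|\leq U,\\
 F'(u)>0\ \text{ for }|u|\leq U+1,\qquad F'(u)=u+U+2\ \text{ for }|u|\geq U+1.
\end{gather*}
The function $F$ is coercive, and its only critical point is $-U-2$. Away from this point, the ratio $(F')^2/(F-\min F)$ is continuous and positive. It equals $2$ for $u\leq-U-1$ and tends to $2$ as $u\to\infty$. Thus, $F$ satisfies a PL inequality.

\emph{Step 3: the problem.} For each $y\in\CC$, solve
\begin{equation}\label{char}
 \frac{\partial X}{\partial u}=\frac{\nabla_\xi\phi_y(X,u)}{F'(u)+\partial_u\phi_y(X,u)},\qquad X(y,0)=G(y),
\end{equation}
on $[-U,U]$. The numerator vanishes near $u=\pm U$, and we extend $X$ as a constant in $u$ beyond these points. If $G(y)$ lies outside the support of $\chi$, then $X(y,u)=G(y)$ for all $u$.

The other values of $y$ lie in an open ball independent of $M$. Consider $y$ in this ball and $M$ large. The denominator in \eqref{char} is at least $M/2$ for $1/M\leq|u|\leq U$. It equals $F'(u)\geq\epsilon_0$ for $|u|\leq1/M$. Therefore, the right-hand side of \eqref{char} and its first derivatives in $(X,y)$ are bounded by a function of $u$ whose integral is $O(1/M)$. So $X$ is well defined and smooth, and Gronwall's inequality gives
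\begin{equation*}
 \sup_{y,u}\|\partial_yX(y,u)-J_G(y)\|=O(1/M).
\end{equation*}
Fix $M$ so large that $\|\partial_yX\|\leq1$ and that each $X(\cdot,u)\circ G^{-1}$ is the identity plus a contraction. Then, each $X(\cdot,u)$ is a diffeomorphism of $\CC$. We define the smooth maps $h$ and $f$ by
\begin{equation*}
 h(X(y,u),u)=y,\qquad f(x)=F(u)+\phi_{h(x)}(x).
\end{equation*}
Since $\partial_\xi h=(\partial_yX)^{-1}$, we have $JJ^\top\succeq\partial_\xi h\,(\partial_\xi h)^\top\succeq I$. The chain rule gives
\begin{equation}\label{Pfield}
 \nabla f+J^\top\Lambda=\big(\nabla_\xi\phi_y,\ F'+\partial_u\phi_y\big)\big|_{y=h(x)}.
\end{equation}
By \eqref{char}, this vector is tangent to the curve $u\mapsto(X(y,u),u)$. The same holds for $|u|\geq U$, where both are parallel to the $u$-axis. As $h$ is constant on this curve, \eqref{Pfield} belongs to the kernel of $J$. Hence, $\varphi=\Lambda$, and \eqref{Pfield} is $p$. Finally, $X(0,u)=0$ for all $u$. Thus, $\Omega$ is the $u$-axis, where $f=F$. This proves (a).

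\emph{Step 4: the periodic solution.} Let $\omega=c\sqrt{K_i}=c(b+\eta)$, and consider
\begin{equation*}
 \xi(t)=e^{i\omega t},\qquad u(t)=0,\qquad\lambda(t)=\big(cK_p-i\sqrt{K_i}\big)\xi(t).
\end{equation*}
On this curve, $h=G^{-1}(\xi)=c\xi$, so $\dot\lambda=K_p\dot h+K_ih$. Moreover,
\begin{equation*}
 v=\lambda-\Lambda=b(\tau-i)\xi,\qquad
 p=\big(ac\xi-(a+i\eta)c\xi,\ \epsilon_0\big)=(-i\eta c\xi,\ \epsilon_0).
\end{equation*}
At $s=c$, the second row of \eqref{JG} is $(-\tau/c,1/c)$ in the frame $(\xi,i\xi)$. Hence, $J_G^\top(-ibc\xi)=v$, which means that the $\xi$-component of $J^\top v$ is $-ibc\xi$. Since $J^\top v$ is orthogonal to $p$, its $u$-component is $-\eta bc^2/\epsilon_0=-\epsilon_0$. We conclude that
\begin{equation*}
 \nabla_x\Lag=p+J^\top v=(-i\omega\xi,0)=-\dot x.
\end{equation*}
The curve therefore solves \eqref{cl}, which proves (b).
\end{proof}

\section{Second result: the optimal rate for strongly convex problems}\label{sec:SC}
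We now return to the setting of \cite[Theorem 2]{cmo}, where all gains give convergence and the question is the rate.
\begin{assumption}\label{a:sc}
$h(x)=Cx+d$ with $CC^\top\succeq\alpha I\succ0$, and $\beta_1I\preceq\nabla^2f(x)\preceq\beta_2I$ for all $x$, with $0<\beta_1<\beta_2$.
\end{assumption}
Set $L=\beta_2-\beta_1$, $a_j=\beta_j+\alpha K_p$, and $[t]_+=\max\{t,0\}$. For $0\leq\rho<a_1/2$, define
\begin{equation*}
 \Delta(\rho)=(a_1-2\rho)(a_2-2\rho),\qquad
 \Psi(\rho)=\rho(a_2-\rho)+\frac{[\rho L-\Delta(\rho)]_+^2}{4\Delta(\rho)}.
\end{equation*}
The function $\Psi$ is continuous and increases strictly from $0$ to $\infty$. We let
\begin{equation}\label{rstar}
 \rho_0=\Psi^{-1}(\alpha K_i),\qquad\rs=\min\{\beta_1,\rho_0\}.
\end{equation}
Where the bracket is positive, $4\Psi=a_1a_2+\rho^2L^2/\Delta$. Solving a quadratic equation in each case gives
\begin{equation*}
 \rho_0=\frac{a_2-\sqrt{a_2^2-4\alpha K_i}}{2}\qquad\text{or}\qquad
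 \rho_0=\frac{a_1a_2}{a_1+a_2+L\big(1-\frac{a_1a_2}{4\alpha K_i}\big)^{-1/2}}.
\end{equation*}
The first formula applies if it yields a real number $\rho<a_1/2$ with $\rho L\leq\Delta(\rho)$. The second applies otherwise.

\begin{theorem}[Optimal contraction rate]\label{t:rate}
Let $K_p\geq0$ and $K_i>0$.

(a) Under Assumption \ref{a:sc}, there is $P\succ0$, depending only on $C$, $\alpha$, $\beta_1$, $\beta_2$, and the gains, such that any two solutions of \eqref{cl} satisfy
\begin{equation*}
 \|z(t)-\tilde z(t)\|_P\leq e^{-\rs t}\|z(0)-\tilde z(0)\|_P,\qquad t\geq0,
\end{equation*}
where $\|z\|_P^2=z^\top Pz$.

(b) For every $\rho>\rs$, there is a problem satisfying Assumption \ref{a:sc}, with $n=3$ and $CC^\top=\alpha I$, for which no constant $c$ gives $\|z(t)-\tilde z(t)\|\leq ce^{-\rho t}\|z(0)-\tilde z(0)\|$ for all pairs of solutions and all $t\geq0$.
\end{theorem}
Part (a) uses the frequency-domain method applied to optimization algorithms in \cite{les16,dhi19}. We need the bounded real lemma \cite[Sec. 2.7.3]{boy94} in the following form. Let $\dot\zeta=A\zeta+Bw$ be a minimal single-input system with scalar output $y$ linear in $\zeta$. If $A$ is Hurwitz and the transfer function has modulus at most $2/L$ on the imaginary axis, then there is $S\succ0$ such that
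\begin{equation}\label{brl}
 2\zeta^\top S(A\zeta+Bw)\leq w^2-\tfrac{L^2}{4}y^2\qquad\text{for all }\zeta,w.
\end{equation}

\begin{proof}
(a) Let $\hat x$ and $\hat\nu$ be the differences of two solutions in the variables $x$ and $\nu=\lambda-K_ph(x)$. With $\bar\beta=(\beta_1+\beta_2)/2$, we have
\begin{equation*}
 \nabla f(x)-\nabla f(\tilde x)=\bar\beta\hat x+w,\qquad\|w\|\leq\tfrac L2\|\hat x\|.
\end{equation*}
We use orthonormal bases of singular vectors of $C$. Each eigenvalue $\alpha'\geq\alpha$ of $CC^\top$ gives a block
\begin{equation*}
 \dot{\hat x}_k=-(\bar\beta+\alpha'K_p)\hat x_k-\sqrt{\alpha'}\,\hat\nu_k-w_k,\qquad
 \dot{\hat\nu}_k=K_i\sqrt{\alpha'}\,\hat x_k.
\end{equation*}
Its transfer function from $w_k$ to $\hat x_k$ is $-s/Q(s)$, where $Q(s)=s^2+(\bar\beta+\alpha'K_p)s+\alpha'K_i$. The kernel of $C$ gives $n-m$ blocks with transfer function $-1/(s+\bar\beta)$. All blocks are minimal.

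For $0<\rho<a_1/2$ and $j=1,2$, put
\begin{equation*}
 b_j=\rho^2-\beta_j\rho+\alpha'(K_i-\rho K_p),\qquad d_j=\beta_j+\alpha'K_p-2\rho>0.
\end{equation*}
Then, $b_1-b_2=\rho L$. At $s=-\rho+i\omega$, the numbers $Q(s)-\frac L2s$ and $Q(s)+\frac L2s$ equal $b_j-\omega^2+id_j\omega$ for $j=1$ and $j=2$, respectively. Hence,
\begin{equation}\label{freq}
 |Q(s)|^2-\tfrac{L^2}{4}|s|^2=(b_1-\omega^2)(b_2-\omega^2)+d_1d_2\omega^2.
\end{equation}
If $b_1>0$, this is nonnegative for all real $\omega$ exactly when $b_2\geq0$ and $b_1+b_2-d_1d_2\leq2\sqrt{b_1b_2}$. The last inequality reads $\sqrt{b_2+\rho L}\leq\sqrt{b_2}+\sqrt{d_1d_2}$. After squaring, the two conditions are together equivalent to
\begin{equation}\label{crit}
 b_2\geq\frac{[\rho L-d_1d_2]_+^2}{4d_1d_2}.
\end{equation}
Note that \eqref{crit} itself implies $b_1>0$. For $\alpha'=\alpha$, it is the inequality $\Psi(\rho)\leq\alpha K_i$.

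Now take $\rho=\rs$, so that \eqref{crit} holds for $\alpha'=\alpha$. Since $b_2\geq0$ and $\rs<\beta_2$, we have $K_i>\rs K_p$. Thus, as $\alpha'$ grows, the left side of \eqref{crit} increases and the right side does not. So \eqref{crit} holds for all $\alpha'\geq\alpha$. Moreover, the polynomial
\begin{equation*}
 Q(s-\rs)=s^2+\tfrac12(d_1+d_2)s+\tfrac12(b_1+b_2)
\end{equation*}
is Hurwitz. For the kernel blocks, $\bar\beta-\rs\geq L/2$.

We can therefore apply \eqref{brl} to each block, with its state matrix shifted by $\rs I$. Summing over the blocks gives a positive definite quadratic form $\mathcal S$ in $(\hat x,\hat\nu)$ such that
\begin{equation*}
 \dot{\mathcal S}+2\rs\mathcal S\leq\|w\|^2-\tfrac{L^2}{4}\|\hat x\|^2\leq0.
\end{equation*}
Since $(\hat x,\hat\nu)$ is an invertible linear function of $z-\tilde z$, this proves (a).

(b) Write $x=(\xi,u)\in\CC\times\R$, and let $h=\sqrt\alpha\,\xi$. If $\rs=\beta_1$, take $f=\beta_1\|x\|^2/2$. Then, $\dot u=-\beta_1u$, and the claim follows.

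Otherwise, $\rs=\rho_0$. Set $\alpha'=\alpha$, and choose $\rho'\in(\rho_0,\rho)$ so close to $\rho_0$ that $\rho'<a_1/2$ and $b_1>0$ at $\rho'$. Condition \eqref{crit} fails at $\rho'$. Hence, there is $s=-\rho'+i\omega$ at which \eqref{freq} is negative. The number $\zeta=-Q(s)/s$ satisfies
\begin{equation}\label{root}
 |\zeta|<L/2,\qquad s+\bar\beta+\zeta+\alpha(K_p+K_i/s)=0.
\end{equation}
We realize this complex gain by a Hessian that rotates along a trajectory. Let $\chi$ satisfy \eqref{cutoff}. Let $\chi_0:\R\to[0,1]$ be smooth, equal to zero on $(-\infty,1]$ and to one on $[2,\infty)$. For $U>0$, define
\begin{equation*}
 f(x)=\frac{\bar\beta}{2}\|x\|^2+\frac12\chi(\xi)\,\chi_0(u/U)\operatorname{Re}\big(\bar\zeta\,u^{2i\omega/\bar\beta}\xi^2\big),
\end{equation*}
where the second term is zero for $u\leq U$. The Hessian of this term with respect to $\xi$ has norm at most $|\zeta|(1+2\epsilon)$. Its other second derivatives are $O(1/U)$, because $\xi$ ranges over a compact set and each derivative in $u$ brings a factor $O(1/U)$. For $\epsilon$ small and then $U$ large, we obtain $\|\nabla^2f-\bar\beta I\|\leq L/2$. Thus, Assumption \ref{a:sc} holds.

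The curve $\xi=0$, $u=e^{-\bar\beta t}$, $\lambda=0$ solves \eqref{cl} for all $t\in\R$. For $t\leq t_1:=-\log(2U)/\bar\beta$, the variational equation along it is
\begin{equation*}
 \dot{\hat\xi}=-\bar\beta\hat\xi-\zeta e^{2i\omega t}\,\overline{\hat\xi}-\sqrt\alpha\,\hat\lambda,\qquad
 \dot{\hat u}=-\bar\beta\hat u,\qquad
 \dot{\hat\lambda}=\sqrt\alpha\big(K_p\dot{\hat\xi}+K_i\hat\xi\big).
\end{equation*}
Since $e^{2i\omega t}\,\overline{e^{st}}=e^{st}$, equation \eqref{root} shows that
\begin{equation*}
 \hat\xi=e^{st},\qquad\hat u=0,\qquad\hat\lambda=\sqrt\alpha(K_p+K_i/s)e^{st}
\end{equation*}
is a solution. Over $[t_1-T,t_1]$, its norm is multiplied by exactly $e^{-\rho'T}$. An estimate as in (b) would pass to the variational equation and give $e^{-\rho'T}\leq ce^{-\rho T}$ for all $T>0$. This is impossible because $\rho'<\rho$.
\end{proof}

\begin{corollary}\label{c:rate}
Let Assumption \ref{a:sc} hold.

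(a) For all gains admitted by \cite[Theorem 2]{cmo}, $\rs$ is strictly larger than the rate $\rho_1$ in \eqref{rcmo}.

(b) If $\alpha K_p\geq2\beta_1$, then $\rs$ is also the exact worst-case rate of convergence to the equilibrium. In this case, $\rs=\beta_1$ if and only if
\begin{equation*}
 K_i\geq\beta_1K_p+\beta_1(\beta_2-\beta_1)/\alpha.
\end{equation*}
\end{corollary}
\begin{proof}
(a) By \eqref{rcmo}, $\rho_1<\beta_1$, $\alpha K_p\geq2\rho_1$, and
\begin{equation*}
 \frac{K_i}{K_p}\geq\frac{\beta_2}{2(1-\rho_1/\beta_1)}>\frac{\beta_2+\rho_1}{2}.
\end{equation*}
Hence, $\Delta(\rho_1)\geq\beta_1\beta_2>\rho_1L$ and $\alpha(K_i-\rho_1K_p)>\rho_1(\beta_2-\rho_1)$. These inequalities give $\Psi(\rho_1)<\alpha K_i$.

(b) For $\rho\leq\beta_1$, we have $a_1-2\rho\geq\rho$ and $a_2-2\rho\geq L$. Thus, $\Psi(\rho)=\rho(a_2-\rho)$, which gives the stated threshold. If $\rs<\beta_1$, then $-\rs$ is a root of $s^2+a_2s+\alpha K_i$. It is therefore an eigenvalue of \eqref{cl} for $f=\beta_2\|x\|^2/2$ and $CC^\top=\alpha I$. If $\rs=\beta_1$, it is an eigenvalue for $f=\beta_1\|x\|^2/2$ and $m<n$.
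\end{proof}

\begin{remark}
The rate $\beta_1$ is the one obtained in \cite{cmo} for feedback linearization. By Corollary \ref{c:rate}, PI control reaches it with finite gains and without inverting $CC^\top$. Unlike \eqref{rcen}, the rate $\rs$ needs no upper bound on $CC^\top$. By Theorem \ref{t:rate}(b), adding such a bound cannot improve it.
\end{remark}

\section{Illustrative examples}\label{sec:EX}
\subsection{A cost with infinitely many local minima on a helix}
In $\R^3$, let
\begin{equation*}
 h(x)=(x_1+\sin x_3,\ x_2+\cos x_3)^\top,\qquad f(x)=F(x_3),\qquad F(u)=\sqrt{1+u^2}+2\cos u.
\end{equation*}
With $w=(\cos x_3,-\sin x_3)^\top$, we have $JJ^\top=I+ww^\top$ and $\varphi=-F'(x_3)w/2$. Thus, $\alpha=1$ and
\begin{equation*}
 \|J_\varphi\|=\tfrac12\sqrt{(F')^2+(F'')^2}\leq\tfrac32.
\end{equation*}
The data are analytic, and $f$ is coercive on $\Omega$. By Theorem \ref{t:glob}, every solution converges to a stationary point if $9/4<K_i<K_p^2-9/4$, for instance with $K_p=3$ and $K_i=4$.

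The theorem of \cite{pir26} does not apply here, for two reasons. First, the cost has infinitely many local minima on $\Omega$. Second, the Lie bracket of $\nabla h_1$ and $\nabla h_2$ is $(0,0,-1)^\top$, which is not in their span. So no chart with $J_qJ^\top=0$ exists, even locally.

\subsection{Comparison of the guaranteed rates}
Table \ref{tab} evaluates \eqref{rcmo}, \eqref{rcen}, and \eqref{rstar} for $\beta_1=\alpha=1$ and $\beta_2=\alpha_2=10$. The first row corresponds to PDGD.
\begin{table}[h]
\centering
\caption{Guaranteed rates for strongly convex problems.}\label{tab}
\begin{tabular}{ccccc}
\toprule
$K_p$&$K_i$&$\rho_1$, from \cite{cmo}&$\rho_2$, from \cite{cen26a}&$\rs$\\
\midrule
$0$&$10$&not covered&$0.025$&$0.467$\\
$2$&$11$&$0.091$&$0.025$&$1$\\
$10$&$11$&not covered&$0.025$&$0.566$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:CON}
PI control of the Lagrange multipliers converges globally on non-convex problems with nonlinear constraints when $\ell^2<K_i<\alpha K_p^2-\ell^2$, and it does so exponentially under a PL inequality on the feasible set. Up to its boundary, this is the largest region of gains that works for the whole class. For strongly convex costs and affine constraints, the optimal contraction rate is \eqref{rstar} for all gains.

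We have not decided what happens on the boundary of the region. The rate \eqref{exprate} is shown to be optimal only in the high-gain limit. Finally, for $\alpha K_p<2\beta_1$, the optimality in Theorem \ref{t:rate} concerns pairs of solutions, and the distance from the equilibrium may decay faster.

\begin{thebibliography}{99}
\bibitem{arr58} K. J. Arrow, L. Hurwicz, and H. Uzawa, \emph{Studies in Linear and Non-Linear Programming}. Stanford University Press, 1958.
\bibitem{qu19} G. Qu and N. Li, ``On the exponential stability of primal-dual gradient dynamics,'' \emph{IEEE Control Syst. Lett.}, vol. 3, no. 1, pp. 43--48, 2019.
\bibitem{cmo} V. Cerone, S. M. Fosson, S. Pirrera, and D. Regruto, ``A new framework for constrained optimization via feedback control of Lagrange multipliers,'' \emph{IEEE Trans. Autom. Control}, vol. 70, no. 11, pp. 7141--7156, 2025. arXiv:2403.12738.
\bibitem{cen26a} V. Centorrino, R. Hoteit, E. C. Balta, and J. Lygeros, ``A unified control-theoretic framework for saddle-point dynamics in constrained optimization,'' arXiv:2604.09252, 2026.
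\bibitem{cen26b} V. Centorrino, R. Hoteit, E. C. Balta, and J. Lygeros, ``SPPID: Saddle-point PID for constrained optimization,'' arXiv:2609.31086, 2026.
\bibitem{pir26} S. Pirrera, F. Ripa, D. Astolfi, V. Cerone, S. M. Fosson, and D. Regruto, ``Global convergence of control-based Lagrangian flows for non-convex optimization,'' \emph{IEEE Control Syst. Lett.}, 2026. Theorem numbers refer to the extended version, arXiv:2605.22486.
\bibitem{ram25} J. Ramirez and S. Lacoste-Julien, ``Dual optimistic ascent (PI control) is the augmented Lagrangian method in disguise,'' arXiv:2509.22500, 2025.
\bibitem{oza23} I. K. Ozaslan and M. R. Jovanovi\'c, ``Tight lower bounds on the convergence rate of primal-dual dynamics for equality constrained convex problems,'' in \emph{Proc. IEEE Conf. Decis. Control}, 2023.
\bibitem{li24} M. Li and M. Nagahara, ``Exponential convergence of augmented primal-dual gradient algorithms for partially strongly convex functions,'' arXiv:2410.02192, 2024.
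\bibitem{zha25} R. Zhang, A. Raghunathan, J. Shamma, and N. Li, ``Constrained optimization from a control perspective via feedback linearization,'' in \emph{Adv. Neural Inf. Process. Syst.}, vol. 38, 2025.
\bibitem{bou23} L. El Bourkhissi and I. Necoara, ``Complexity of a linearized augmented Lagrangian method for nonconvex minimization with nonlinear equality constraints,'' arXiv:2301.08345, 2023.
\bibitem{fle70} R. Fletcher, ``A class of methods for nonlinear programming with termination and convergence properties,'' in \emph{Integer and Nonlinear Programming}, J. Abadie, Ed. North-Holland, 1970.
\bibitem{dip79} G. Di Pillo and L. Grippo, ``A new class of augmented Lagrangians in nonlinear programming,'' \emph{SIAM J. Control Optim.}, vol. 17, no. 5, pp. 618--628, 1979.
\bibitem{abs05} P.-A. Absil, R. Mahony, and B. Andrews, ``Convergence of the iterates of descent methods for analytic cost functions,'' \emph{SIAM J. Optim.}, vol. 16, no. 2, pp. 531--547, 2005.
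\bibitem{les16} L. Lessard, B. Recht, and A. Packard, ``Analysis and design of optimization algorithms via integral quadratic constraints,'' \emph{SIAM J. Optim.}, vol. 26, no. 1, pp. 57--95, 2016.
\bibitem{dhi19} N. K. Dhingra, S. Z. Khong, and M. R. Jovanovi\'c, ``The proximal augmented Lagrangian method for nonsmooth composite optimization,'' \emph{IEEE Trans. Autom. Control}, vol. 64, no. 7, pp. 2861--2868, 2019.
\bibitem{boy94} S. Boyd, L. El Ghaoui, E. Feron, and V. Balakrishnan, \emph{Linear Matrix Inequalities in System and Control Theory}. SIAM, 1994.
\end{thebibliography}

\end{document}
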